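\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{On Ornstein type ill-posedness of the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a homogeneous differential operator $A(D)$ of order $m\geq 2$ we ask whether the condition
\[
A(D)u\in L_1
\]
is propagated by the incompressible Euler equations in $\RR^d$. Operators vanishing on divergence-free fields aside, this happens in exactly one case: $d=2$ and $A(D)u$ is equivalent to $\nabla^{m-1}\curl u$. In every other case an arbitrarily small perturbation of any smooth datum destroys the condition at all small positive times. In particular the equations are strongly ill-posed in $W^{m,1}(\RR^d)$ for all $d,m\geq2$, and in three dimensions they are strongly ill-posed for vorticity in the critical space $W^{3,1}$.
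\end{abstract}

\section*{Introduction}
T. Kato and G. Ponce \cite{KP} proved that the Euler equations
\begin{equation}\label{euler}
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0,\qquad u(0)=u_0
\end{equation}
are locally well-posed in $W^{s,p}(\RR^d)$ when $1<p<\infty$ and $s>1+d/p$. J. Bourgain and D. Li \cite{BL1} showed, for $d=2,3$, that this fails on the critical line $s=1+d/p$, $1<p<\infty$. It also fails at the endpoint $p=\infty$, in the spaces $C^m$, by \cite{BL2} and by the independent work of T. Elgindi and N. Masmoudi \cite{EM}.

This paper settles the other endpoint, the spaces $W^{m,1}$. The closest earlier results there are positive. The equations propagate the Besov space $B^{d+1}_{1,1}$, which is slightly smaller than $W^{d+1,1}$ (see \cite{PP}). E. Cozzi and N. Harrison \cite{CH} proved that in the plane a vorticity $\omega=\curl u$ in the critical space $W^{2,1}$ stays there for a short time. (We recall that global versions have since been announced, in the plane and for axisymmetric flows without swirl in $W^{3,1}$. We cannot give a precise reference, and nothing below depends on them.) These results do not cover the velocity in $W^{m,1}$, because by Ornstein's non-inequality \cite{Or} the $L_1$ norm of $\nabla^{m-1}\omega$ does not control that of $\nabla^m u$. We are not aware of an earlier answer for the velocity in any dimension, or for general vorticities when $d\geq3$.

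The usual way of showing that a singular integral is unbounded on $L_1$ is to apply it to a point mass. This is not available here, since $\nabla^m u$ cannot be a point mass. We use instead the method of K. Kazaniecki and M. Wojciechowski \cite{KW}. They arrange for one derivative of a trigonometric polynomial to be a finite Riesz product, which is bounded in $L_1$ because it is positive. The frequencies grow so fast that every symbol can be frozen at the leading one. Another derivative then becomes a weighted sum of partial products, and its norm is large. In our setting the bounded quantity is $A(D)u(0)$ and the large one is $A(D)u(t)$. All components of $A(D)u(0)$ must be controlled at once, so we nest several Riesz products inside one another.

For the classical Sobolev spaces the outcome is as follows.

\begin{Cor}\label{simple}
Let $d,m\geq2$, $0<\alpha<1$ and $T,\eps>0$. There is a compactly supported divergence-free field $u_0$ with
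\[
\|u_0\|_{W^{m,1}}+\|u_0\|_{C^{m-1,\alpha}}\leq\eps
\]
whose classical solution exists on $[0,T]$ and satisfies
\[
u(t)\notin W^{m,1}_{loc}(\RR^d)\qquad\text{for every }t\in(0,T].
\]
If $d\geq3$, the same holds with $\|u_0\|_{W^{m,1}}$ replaced by $\|\omega_0\|_{W^{m-1,1}}$ and with the conclusion $\omega(t)\notin W^{m-1,1}_{loc}(\RR^d)$.
\end{Cor}

For $m\geq d+1$ the elements of $W^{m,1}$ are Lipschitz and square integrable, and solutions with these properties are unique. So for the first datum above, \eqref{euler} has no solution in $L_\infty(0,T';W^{m,1})$, however small $T'>0$ is. The case $d=3$, $m=4$ of the second statement shows that the theorem of \cite{CH} has no three-dimensional analogue.

Several other ingredients are borrowed. The linear prototype of the obstruction is the theorem of A. Bonami and S. Poornima \cite{BP} that $W^{k,1}$ has no non-constant homogeneous multipliers. Lemma \ref{riesz} is a Riesz product form of the convexity theorem of B. Kirchheim and J. Kristensen \cite{KK}, and we claim no novelty for its qualitative content (see also the laminates of \cite{CFM}). Short waves are described by the equations of \cite{FV,LH}. Passing from norm inflation to loss of regularity by adding successive perturbations follows the scheme of \cite{BL1}.

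\section*{Results}
Throughout, $d,m\geq 2$ and $0<\alpha<1$ are fixed. We write $(\nabla u)_{jk}=\partial_ku_j$, $H^\infty=\bigcap_kH^k(\RR^d)$ and $\|u\|_*=\|u\|_{C^{1,\alpha}}+\|u\|_{L_2}$. The only result on \eqref{euler} which we quote is the classical local theory (see \cite[Chapter 4]{Ch}, \cite[Chapter 7]{BCD}).

\begin{itemize}
\item[(E)] For every $K>0$ there are $T_K,C_K>0$ with the following property. Each divergence-free $u_0$ with $\|u_0\|_*\leq K$ generates a unique solution $u\in C([0,T_K];L_2)$ which is bounded in $C^{1,\alpha}$ and has $\nabla p$ bounded in $L_2$. It satisfies $\|u(t)\|_*\leq C_K$. If $u_0\in C^{k,\alpha}$, then $u$ is bounded in $C^{k,\alpha}$ on $[0,T_K]$. If $u_0\in H^\infty$, then $u\in C^\infty([0,T_K];H^\infty)$.
\end{itemize}

Let $A(D)=\sum_{|\beta|=m}A_\beta\partial^\beta$, where the $A_\beta$ are real $\ell\times d$ matrices, and let $A(\xi)=\sum A_\beta\xi^\beta$. A divergence-free plane wave has a frequency $\xi$ and an amplitude $b$ which form a point of
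\[
\Sigma=\{(\xi,b)\in\RR^d\times\RR^d:\ \xi\neq0,\ \langle\xi,b\rangle=0\}.
\]
Put $\mathbf A(\xi,b)=A(\xi)b$. Let $E_A$ be the space of real functions on $\Sigma$ spanned by the $\ell$ components of $\mathbf A$.

For a traceless real $d\times d$ matrix $M$ consider the system
\begin{equation}\label{ode}
\dot\xi=-M^{T}\xi,\qquad \dot b=-Mb+2\,\frac{\langle\xi,Mb\rangle}{|\xi|^2}\,\xi .
\end{equation}
It conserves $\langle \xi,b\rangle$, so it defines a flow on $\Sigma$. We denote by $\mathcal L_M$ the derivative along this flow. It depends linearly on $M$.

Our first theorem reduces the loss of regularity to an algebraic condition, and the second one decides when that condition holds.

\begin{Thm}\label{thm1}
Let $U_0\in H^\infty$ be divergence-free and let $B=B(x_0,r)$ be a ball. Assume that
\begin{equation}\label{cond}
\mathcal L_M E_A\not\subset E_A\qquad\text{for } M=\nabla U_0(x_0).
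\end{equation}
Then there is $T>0$ such that for every $\eps>0$ one can find a divergence-free field $v$, supported in $B$ and smooth outside $x_0$, with the following properties. First,
\begin{equation}\label{norm}
\|v\|_A:=\|v\|_{C^{m-1,\alpha}}+\|A(D)v\|_{L_1}\leq\eps .
\end{equation}
Second, the solution $u$ with datum $U_0+v$ exists on $[0,T]$, and for every $t\in(0,T]$ the distribution $A(D)u(t)$ is not a Radon measure in $B$.
\end{Thm}

\begin{Rem}
For operators of order $0$ or $1$ there is nothing to ask, since $A(D)u(t)$ is continuous for the solutions given by (E).
\end{Rem}

For $d=2$ let $\xi^\perp=(-\xi_2,\xi_1)$ and let $\varpi(\xi,b)=\langle\xi^\perp,b\rangle$ be the symbol of the vorticity. Let $\mathcal P_{m-1}$ be the space of real homogeneous polynomials in $\xi$ of degree $m-1$.

\begin{Thm}\label{thm2}
Assume that $E_A\neq\{0\}$. Then $\mathcal L_ME_A\subset E_A$ for all traceless $M$ if and only if $d=2$ and $E_A=\varpi\,\mathcal P_{m-1}$.
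\end{Thm}

Together the two theorems give a complete dichotomy.

\begin{Cor}\label{dich}
Assume that $E_A\ne\{0\}$.
\begin{itemize}
\item[(a)] Let $d=2$ and $E_A=\varpi\,\mathcal P_{m-1}$. If $u_0\in C^{m-1,\alpha}\cap L_2$ is divergence-free and $A(D)u_0\in L_{1,loc}$, then $A(D)u(t)\in L_{1,loc}$ on the interval given by {\rm(E)}.
\item[(b)] In all other cases, for every divergence-free $U_0\in H^\infty$, every ball $B$ and every $\eps>0$ there are $T>0$ and a field $v$ with the properties listed in Theorem \ref{thm1}.
\end{itemize}
\end{Cor}

\section*{Proof of Theorem \ref{thm1}}
We first turn \eqref{cond} into a linear relation between finitely many waves. Choose a unit vector $e\in\RR^\ell$ such that $g=\langle e,\mathbf A\rangle$ satisfies $\mathcal L_Mg\notin E_A$. Point evaluations span the dual of the finite-dimensional space $E_A+\RR\,\mathcal L_Mg$. Hence there are points $z_j=(\xi_j,b_j)\in\Sigma$ and real numbers $c_j$, $1\leq j\leq s$, such that
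\begin{equation}\label{rel}
\sum_{j=1}^sc_j\mathbf A(z_j)=0,\qquad \sum_{j=1}^sc_j(\mathcal L_Mg)(z_j)=2\gamma\neq0 .
\end{equation}
After reordering and rescaling the $c_j$, and replacing $e$ by $-e$ if necessary, we have $c_s=1$ and $\gamma>0$. These data are fixed for the whole proof.

\subsection*{Nested Riesz products}
Let $\TT=\RR/2\pi\mathbb Z$. All tori carry the normalized Haar measure. A \emph{system} on $\TT^L$ consists of a colouring $\kappa:\{1,\dots,L\}\to\{1,\dots,s\}$ of the coordinates and of real trigonometric polynomials $F_1,\dots,F_s$ subject to one condition: every $q\in\mathbb Z^L$ in the spectrum of $F_j$ is non-zero, and its last non-zero coordinate has colour $j$. In particular the $F_j$ have mean zero and disjoint spectra. For a system we put
\[
G_j=F_j-c_jF_s ,
\]
so that $G_s=0$.

\begin{Lem}\label{riesz}
For every $\eps>0$ there is a system with $\|F_s\|_{L_1}=1$ and $\|G_j\|_{L_1}\leq\eps$ for all $j$.
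\end{Lem}

\begin{proof}
We show by induction on $h=0,\dots,s-1$ that for every $\eps$ the bound can be achieved for all $j\leq h$. For $h=0$ take $L=1$ and $\kappa(1)=s$. Let $F_s$ be a multiple of $\cos\theta$ and let the other $F_j$ be zero.

Let $1\leq h<s$. Suppose that a system on $\TT^L$ has $\|F_s\|_{L_1}=1$ and $\|G_j\|_{L_1}\leq\eps$ for $j<h$. Fix $\Lambda>\|G_h\|_{L_\infty}$, then an integer $n\geq 2\Lambda/\eps$, and then $\eta\in(0,1)$ with $(1-\eta)^n-n\eta\geq\frac12$. Choose an arc $I\subset\TT$ and a Fej\'er kernel $\Gamma$ such that
\[
|I|\leq\eta,\qquad \int_{\TT\setminus I}\Gamma\leq\eta .
\]
We work on $(\TT^L\times\TT)^n$, with the variables ordered as $y_1,\theta_1,\dots,y_n,\theta_n$. Each block $y_k$ keeps the old colouring, and each $\theta_k$ gets colour $h$. Define the Riesz products
\[
R_0=1,\qquad R_k=\prod_{l=1}^k\Bigl(1+\frac{G_h(y_l)}{\Lambda}\Bigr)\Gamma(\theta_l).
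\]
They are non-negative and have mean $1$. Put
\begin{align*}
\widetilde F_j&=\sum_{k=1}^nR_{k-1}F_j(y_k)\qquad (j\neq h),\\
\widetilde F_h&=\sum_{k=1}^nR_{k-1}\Bigl(F_h(y_k)+\bigl(\Lambda+G_h(y_k)\bigr)\bigl(\Gamma(\theta_k)-1\bigr)\Bigr).
\end{align*}
This is a system, because $R_{k-1}$ depends only on the variables preceding $y_k$ and $\Gamma-1$ has mean zero.

For $j<h$ we have $\widetilde G_j=\sum_k R_{k-1}G_j(y_k)$, and therefore $\|\widetilde G_j\|_{L_1}\leq n\eps$. For $j=h$ the sum telescopes:
\[
\widetilde G_h=\sum_{k=1}^nR_{k-1}\Bigl(\bigl(\Lambda+G_h(y_k)\bigr)\Gamma(\theta_k)-\Lambda\Bigr)=\Lambda(R_n-1).
\]
Hence $\|\widetilde G_h\|_{L_1}\leq2\Lambda\leq n\eps$.

It remains to bound $\widetilde F_s$ from below. This step plays the role which Lata{\l}a's inequality \cite{La} has in \cite{KW}, and the Fej\'er factors make it elementary. The sets
\[
\Omega_k=\{\theta_1,\dots,\theta_{k-1}\in I,\ \theta_k\notin I\},\qquad 1\leq k\leq n,
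\]
are disjoint. Let $f_l=R_{l-1}|F_s(y_l)|$, so that $\int f_l=1$. By Fubini's theorem
\[
\int_{\Omega_k}f_k=\Bigl(\int_I\Gamma\Bigr)^{k-1}(1-|I|)\geq(1-\eta)^n .
\]
If $l<k$, then $f_l$ does not depend on $\theta_l$ and $\Omega_k\subset\{\theta_l\in I\}$. If $l>k$, then $f_l$ depends on $\theta_k$ only through the factor $\Gamma(\theta_k)$ and $\Omega_k\subset\{\theta_k\notin I\}$. In both cases $\int_{\Omega_k}f_l\leq\eta$. Consequently
\[
\|\widetilde F_s\|_{L_1}\geq\sum_{k=1}^n\int_{\Omega_k}\Bigl(f_k-\sum_{l\neq k}f_l\Bigr)\geq n\bigl((1-\eta)^n-n\eta\bigr)\geq\frac n2 .
\]
Dividing the new system by $\|\widetilde F_s\|_{L_1}$ gives the bound $2\eps$ for all $j\leq h$. Since $\eps$ was arbitrary, the induction is complete.
\end{proof}

\subsection*{Short waves}
Let $U\in C^\infty([0,T];H^\infty)$ be a solution of \eqref{euler}. Its flow $X_t$ consists of volume preserving diffeomorphisms. For $y\in\RR^d$ let $\Phi_{t,y}:\Sigma\to\Sigma$ be the solution operator of \eqref{ode} with the time-dependent matrix $\nabla U(t,X_ty)$ in place of $M$. It depends smoothly on all its arguments.

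Fix $\chi\in C_c^\infty(\RR^d)$ with $0\leq\chi\leq1$ and $\chi\not\equiv0$. For $z=(\xi,b)\in\Sigma$ write $\Phi_{t,y}z=(\xi(t,y),b(t,y))$. Define a phase and an amplitude by
\[
S(t,X_ty)=\langle\xi,y\rangle,\qquad W(t,X_ty)=\chi(y)\,b(t,y).
\]
Let $D_t=\partial_t+U\cdot\nabla$. Then $D_tS=0$, so $D_t\nabla S=-(\nabla U)^T\nabla S$ and $\nabla S(t,X_ty)=\xi(t,y)$. Thus $\nabla S\ne0$ and $\langle W,\nabla S\rangle=0$. By \eqref{ode},
\begin{equation}\label{amp}
D_tW+(\nabla U)W=\pi\nabla S,\qquad \pi=\frac{2\langle\nabla S,(\nabla U)W\rangle}{|\nabla S|^2}.
\end{equation}
Put $Q=(W\otimes\nabla S-\nabla S\otimes W)/|\nabla S|^2$ and $(\dv Q)_j=\sum_k\partial_kQ_{jk}$. For real $\tau\neq0$ let
\[
w_{z,\tau}=\frac1{i\tau}\dv\bigl(Qe^{i\tau S}\bigr)=\Bigl(W+\frac{\dv Q}{i\tau}\Bigr)e^{i\tau S}.
\]
This field is divergence-free, because $Q$ is antisymmetric. It is supported in $X_t(\supp\chi)$, and $w_{z,-\tau}=\overline{w_{z,\tau}}$. As $|\tau|\to\infty$, its spatial derivatives of order $k$ are $O(|\tau|^k)$, and
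\begin{equation}\label{symb}
(i\tau)^{-m}\bigl(A(D)w_{z,\tau}\bigr)(t,X_ty)=\chi(y)\,\mathbf A(\Phi_{t,y}z)\,e^{i\tau\langle\xi,y\rangle}+O(|\tau|^{-1}).
\end{equation}
From $D_tS=0$ and \eqref{amp} we also get
\begin{equation}\label{lin}
D_tw_{z,\tau}+(w_{z,\tau}\cdot\nabla)U=\nabla\Bigl(\frac{\pi e^{i\tau S}}{i\tau}\Bigr)+O(|\tau|^{-1}).
\end{equation}
The error terms are uniform in time and space, and they vanish outside $X_t(\supp\chi)$.

To compare true and approximate solutions we use the energy inequality. Let $u$ be a solution as in (E). Let $\tilde u$ be a divergence-free field of the same regularity which solves the first equation of \eqref{euler} with right-hand side $f$. Subtracting the equations and testing with $u-\tilde u$ gives
\begin{equation}\label{energy}
\|u(t)-\tilde u(t)\|_{L_2}\leq\Bigl(\|u(0)-\tilde u(0)\|_{L_2}+\int_0^t\|f\|_{L_2}\Bigr)\exp\int_0^t\|\nabla\tilde u\|_{L_\infty}.
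\end{equation}

\subsection*{Norm inflation}
With $U$ and $\chi$ as above, put
\[
\sigma_j(t,y)=\mathbf A(\Phi_{t,y}z_j),\qquad \sigma=\sum_{j=1}^sc_j\sigma_j .
\]
By \eqref{rel} we have $\sigma(0,y)=0$.

\begin{Prop}\label{infl}
Assume that $\|U(0)\|_*<K$, $T\leq T_K$ and
\begin{equation}\label{growth}
\langle e,\sigma(t,y)\rangle\geq\gamma t\qquad\text{for }0\leq t\leq T,\ y\in\supp\chi .
\end{equation}
Let $\delta>0$ and $J\geq1$. Then there is a smooth divergence-free field $v$, supported in $\supp\chi$, with $\|v\|_A\leq\delta$ and $\|U(0)+v\|_*<K$, such that the solution $u$ with datum $U(0)+v$ satisfies
\[
\langle A(D)u(t),\varphi_t\rangle\geq J\qquad\text{for } T/J\leq t\leq T .
\]
Here $\varphi_t$ are smooth $\RR^\ell$-valued functions supported in $X_t(\supp\chi)$, with $|\varphi_t|\leq1$ and $\sup_t\|\varphi_t\|_{H^m}<\infty$.
\end{Prop}

\begin{proof}
We choose four parameters, in the order $\mu,\eps,N,\lambda$. Let $C_0$ bound all the $|\sigma_j|$ on $[0,T]\times\supp\chi$, and put
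\[
C_1=(1+sC_0)\int\chi,\qquad C_2=\sup_t\|A(D)U(t)\|_{L_1(X_t(\supp\chi))}.
\]
Fix $\mu>0$ and then $\eps>0$ so that
\begin{equation}\label{param}
\frac{\mu\gamma T}{2J}\int\chi^2\geq J+C_2+2,\qquad \mu C_1\eps<\min(1,\delta).
\end{equation}
Take a system on $\TT^L$ given by Lemma \ref{riesz} for this $\eps$, and let $F=\sum_jF_j$.

For a large real number $N$ define the lacunary frequencies
\[
a_l=N^l\xi_{\kappa(l)}\in\RR^d\quad(1\leq l\leq L),\qquad \zeta(q)=\sum_{l=1}^Lq_la_l\quad(q\in\mathbb Z^L).
\]
For $q\neq0$ the vector $\zeta(q)$ is a non-zero polynomial in $N$. Excluding countably many values of $N$, we may assume that $\zeta(q)\neq0$ for all $q\ne0$.

Let $q$ belong to the spectrum of $F_j$ and let $q_l$ be its last non-zero coordinate, so that $\kappa(l)=j$. Put $\tau_q=q_lN^l$ and $\xi^q=\zeta(q)/\tau_q$. Let $b^q$ be the orthogonal projection of $b_j$ onto $(\xi^q)^\perp$, and let $z^q=(\xi^q,b^q)\in\Sigma$. Then $z^q\to z_j$ as $N\to\infty$. The spectra are finite, so we can fix $N$ such that
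\begin{equation}\label{freeze}
\sum_{j=1}^s\sum_q|\widehat F_j(q)|\,\bigl|\mathbf A(\Phi_{t,y}z^q)-\sigma_j(t,y)\bigr|\leq\eps\qquad\text{on }[0,T]\times\supp\chi .
\end{equation}

Let $\theta(y)=(\langle a_1,y\rangle,\dots,\langle a_L,y\rangle)$. For every continuous function $\Theta$ on $\TT^L$,
\begin{equation}\label{weyl}
\int\chi(y)\Theta(\lambda\theta(y))\,dy\longrightarrow\int\chi\cdot\int_{\TT^L}\Theta\qquad(\lambda\to\infty).
\end{equation}
For characters this is the Riemann--Lebesgue lemma, and the general case follows by uniform approximation.

Now define
\[
v^\lambda=\sum_q\widehat F(q)\,(i\lambda\tau_q)^{-m}\,w_{z^q,\lambda\tau_q},
\]
where $q$ runs over the spectrum of $F$. This field is real, because $z^{-q}=z^q$ and $\tau_{-q}=-\tau_q$. From here on, the constants in $O(\cdot)$ are independent of $\lambda$ and $t$.

We have $\lambda\tau_q\langle\xi^q,y\rangle=\langle q,\lambda\theta(y)\rangle$ and $\sum_j\sigma_jF_j=\sigma F_s+\sum_j\sigma_jG_j$. Therefore \eqref{symb} and \eqref{freeze} give
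\begin{equation}\label{main}
\bigl|(A(D)v^\lambda)(t,X_ty)-\chi(y)\sigma(t,y)F_s(\lambda\theta(y))\bigr|\leq\chi(y)\Theta(\lambda\theta(y))+O(\lambda^{-1}),
\end{equation}
where $\Theta=\eps+C_0\sum_j|G_j|$. By \eqref{weyl} and Lemma \ref{riesz}, the integral over $\supp\chi$ of the right-hand side has a limit, and this limit is at most $C_1\eps$.

\emph{The initial time.} Since $\sigma(0,y)=0$, inequality \eqref{main} yields
\[
\limsup_{\lambda\to\infty}\|A(D)v^\lambda(0)\|_{L_1}\leq C_1\eps .
\]
Moreover $\|v^\lambda(0)\|_{C^{m-1,\alpha}}=O(\lambda^{\alpha-1})$. By \eqref{param}, for large $\lambda$ the field $v=\mu v^\lambda(0)$ satisfies $\|v\|_A\leq\delta$ and $\|U(0)+v\|_*<K$. By (E), the solution $u$ with datum $U(0)+v$ exists on $[0,T]$.

\emph{The nonlinear error.} By \eqref{lin}, the field $\tilde u=U+\mu v^\lambda$ solves the Euler equations, for a suitable pressure, with the right-hand side
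\[
f=O(\lambda^{-m-1})+\mu^2(v^\lambda\cdot\nabla)v^\lambda=O(\lambda^{-m-1})+O(\lambda^{1-2m}).
\]
This function is supported in a fixed compact set. Since $m\geq2$, we get $\|f\|_{L_2}=O(\lambda^{-m-1})$, and $\nabla\tilde u$ is bounded uniformly in $\lambda$. Thus \eqref{energy} gives
\begin{equation}\label{rem}
\|u(t)-U(t)-\mu v^\lambda(t)\|_{L_2}=O(\lambda^{-m-1}).
\end{equation}

\emph{Positive times.} Choose a real trigonometric polynomial $\Psi$ on $\TT^L$ with $|\Psi|\leq1$ and $\int\Psi F_s\geq\frac12$, for instance a Fej\'er mean of $\operatorname{sign}F_s$. Put
\[
\varphi_t(X_ty)=\chi(y)\Psi(\lambda\theta(y))\,e .
\]
Then $|\varphi_t|\leq1$ and $\|\varphi_t\|_{H^m}=O(\lambda^m)$. By \eqref{rem},
\[
\langle A(D)u(t),\varphi_t\rangle\geq\mu\langle A(D)v^\lambda(t),\varphi_t\rangle-C_2-O(\lambda^{-1}).
\]
We expand $\Psi F_s$ into characters and integrate by parts in the non-constant terms. Using \eqref{growth}, we obtain
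\begin{align*}
\int\chi^2\langle e,\sigma\rangle\,(\Psi F_s)(\lambda\theta(y))\,dy
&=\int_{\TT^L}\Psi F_s\cdot\int\chi^2\langle e,\sigma\rangle\,dy+O(\lambda^{-1})\\
&\geq\frac{\gamma t}2\int\chi^2-O(\lambda^{-1}).
\end{align*}
The flow preserves volume, so \eqref{main} and \eqref{param} now give, uniformly in $t\in[T/J,T]$,
\[
\langle A(D)u(t),\varphi_t\rangle\geq\frac{\mu\gamma T}{2J}\int\chi^2-\mu C_1\eps-C_2-o(1)\geq J+1-o(1).
\]
It remains to fix $\lambda$ large enough.
\end{proof}

\subsection*{Conclusion of the proof}
Let $K=\|U_0\|_*+1$. We claim that there are $\rho_1\in(0,1)$, $r_0>0$ and $0<T\leq T_K$ with the following property.
\begin{itemize}
\item[($*$)] Let $U$ be a solution whose datum belongs to $H^\infty$ and satisfies $\|U(0)-U_0\|_*\leq\rho_1$. Then $X_ty\in B(x_0,r/2)$ and $\langle e,\sigma(t,y)\rangle\geq\gamma t$ for all $y\in B(x_0,r_0)$ and $0\leq t\leq T$.
\end{itemize}
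By \eqref{rel} and continuity there is $\rho>0$ such that
\[
\sum_jc_j(\mathcal L_{M'}g)(z_j')\geq\gamma
\]
whenever $|M'-M|\leq\rho$ and $|z_j'-z_j|\leq\rho$ for all $j$. By (E) we have $\|\partial_tU\|_{L_2}\leq\|(U\cdot\nabla) U\|_{L_2}\leq C_K^2$, and so $\|U(t)-U_0\|_{L_2}\leq\rho_1+C_K^2T$. We apply to $w=U(t)-U_0$ the interpolation inequality
\[
\|\nabla w\|_{L_\infty}\leq C\|w\|_{L_2}^\vartheta\|w\|_{C^{1,\alpha}}^{1-\vartheta},\qquad\vartheta=\frac{\alpha}{1+\alpha+d/2}.
\]
It shows that $\|\nabla U(t)-\nabla U_0\|_{L_\infty}\leq\rho/2$ if $\rho_1$ and $T$ are small.

Next, $|X_ty-x_0|\leq r_0+C_KT$ for $y\in B(x_0,r_0)$. For small $r_0$ and $T$ this gives $X_ty\in B(x_0,r/2)$ and $|\nabla U(t,X_ty)-M|\leq\rho$. The matrices driving $\Phi_{t,y}$ are then bounded by $|M|+\rho$. After decreasing $T$ once more we have $|\Phi_{t,y}z_j-z_j|\leq\rho$. None of these choices depends on $U$. Hence
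\[
\partial_t\langle e,\sigma(t,y)\rangle=\sum_jc_j\bigl(\mathcal L_{\nabla U(t,X_ty)}g\bigr)(\Phi_{t,y}z_j)\geq\gamma ,
\]
and ($*$) follows because $\sigma(0,y)=0$.

Let $\eps>0$ be as in the theorem. Fields supported in $B$ satisfy $\|v\|_*\leq C_B\|v\|_A$. Put $\delta_1=\frac12\min(\eps,\rho_1/C_B)$. We construct inductively smooth fields $v_k$ with $\|v_k\|_A\leq\delta_k$, where $\delta_{k+1}\leq\delta_k/2$. Let $u^k$ be the solution with datum $U_0+v_1+\dots+v_k$, and let $u^0$ be the solution with datum $U_0$.

At step $k$ the solution $u^{k-1}$ is covered by ($*$). We apply Proposition \ref{infl} to it with $\delta=\delta_k$, $J=k$ and a cut-off $\chi$ supported in $B(x_0,r_0/k)$. This yields $v_k$ and test functions $\varphi^k_t$, supported in $B(x_0,r/2)$, such that $|\varphi_t^k|\leq1$ and
\[
\langle A(D)u^k(t),\varphi_t^k\rangle\geq k\qquad\text{for } T/k\leq t\leq T .
\]
We then choose $0<\delta_{k+1}\leq\delta_k/2$ so small that
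\[
2C_Be^{C_KT}\,\delta_{k+1}\sup_t\|A(D)^*\varphi_t^k\|_{L_2}\leq1 ,
\]
where $A(D)^*$ is the formal adjoint of $A(D)$.

The sum $v=\sum_kv_k$ is divergence-free, supported in $B$ and smooth outside $x_0$. It satisfies \eqref{norm} and $\|U_0+v\|_*\leq K$. Let $u$ be the corresponding solution on $[0,T]$. By \eqref{energy},
\[
\|u(t)-u^k(t)\|_{L_2}\leq 2C_Be^{C_KT}\delta_{k+1}.
\]
Hence for each $t\in(0,T]$ and all $k\geq T/t$ we have $\langle A(D)u(t),\varphi_t^k\rangle\geq k-1$. The functions $\varphi_t^k$ are bounded by $1$ and supported in $B(x_0,r/2)$. So $A(D)u(t)$ is not a Radon measure in $B$. \qed

\section*{Proof of Theorem \ref{thm2}}
Suppose that $\mathcal L_ME_A\subset E_A$, and let $\Phi_t$ be the flow of \eqref{ode}. Along an orbit of $\Phi_t$, the values of a basis of $E_A$ solve a linear system with constant coefficients. Therefore
\begin{equation}\label{exp}
g\circ\Phi_t=e^{t\mathcal L_M}g\in E_A\qquad\text{for } g\in E_A .
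\end{equation}
Every $g\in E_A$ has the form $g(\xi,b)=\langle a(\xi),b\rangle$, where $a$ is a vector of homogeneous polynomials of degree $m$. We assume that \eqref{exp} holds for all traceless $M$ and treat the two ranges of $d$ in turn.

\subsection*{Case I: $d\geq3$.}
We show that $E_A=\{0\}$. Fix $g\in E_A$. Let $e,e'\in\RR^d$ be orthonormal and let
\[
Mx=\langle x,e\rangle e'-\langle x,e'\rangle e .
\]
By \eqref{exp}, each function $t\mapsto g(\Phi_tz)$ is a linear combination of functions $t^ke^{\zeta t}$, where $\zeta$ belongs to the finite spectrum $Z$ of $\mathcal L_M$ on $E_A$. Both $g$ and the equation for $b$ are linear in $b$, so this remains true for complex $b\perp\xi$.

Let $|\xi|=1$ and let $P$ be the orthogonal projection onto $\xi^\perp$. Substitution in \eqref{ode} shows that
\[
\Phi_t(\xi,b)=\bigl(e^{tM}\xi,\ e^{tM}e^{-2tPMP}b\bigr).
\]
The operator $PMP$ is antisymmetric, and $PMPx=\langle x,Pe\rangle Pe'-\langle x,Pe'\rangle Pe$. Put
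\[
\nu(\xi)=\bigl(|Pe|^2|Pe'|^2-\langle Pe,Pe'\rangle^2\bigr)^{1/2}=\bigl(1-\langle\xi,e\rangle^2-\langle\xi,e'\rangle^2\bigr)^{1/2}.
\]
If $\nu(\xi)>0$, the complexified range of $PMP$ is spanned by two eigenvectors $b_\pm\perp\xi$ with eigenvalues $\pm i\nu(\xi)$. For them
\[
g(\Phi_t(\xi,b_\pm))=e^{\mp2i\nu(\xi)t}\,\langle a(e^{tM}\xi),e^{tM}b_\pm\rangle ,
\]
where the bracket is extended bilinearly. The last factor is a $2\pi$-periodic trigonometric polynomial in $t$. So the whole function vanishes identically, unless $Z$ meets $i(\mathbb Z\mp2\nu(\xi))$.

This exception concerns only countably many values of $\nu$. Since $d\geq3$, the polynomial $\nu^2$ is not constant on the sphere, and its level sets have measure zero. Hence $g(\xi,b_\pm)=0$ for almost every $\xi$. By continuity,
\[
g(\xi,PMb)=0\qquad\text{for all } |\xi|=1,\ b\perp\xi .
\]
Now let $\xi$ and $b'\perp\xi$ be arbitrary unit vectors. Choose a unit vector $b$ orthogonal to both, and take $e=b$, $e'=b'$. Then $PMb=b'$, so $g(\xi,b')=0$. By homogeneity $g=0$.

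\subsection*{Case II: $d=2$.}
On $\Sigma$ we have $b=\varpi\,\xi^\perp/|\xi|^2$. Along \eqref{ode},
\[
\dot\varpi=-\varpi\,\frac{\langle M\xi,\xi\rangle+\langle M\xi^\perp,\xi^\perp\rangle}{|\xi|^2}=-\varpi\operatorname{tr}M=0 .
\]
Thus $E_A=\varpi E'$, where $E'$ consists of functions $h=p/|\xi|^2$ with $p=\langle a,\xi^\perp\rangle$ a real homogeneous polynomial of degree $m+1$. Moreover,
\[
(\varpi h)\circ\Phi_t=\varpi\,h(e^{-tM^T}\xi).
\]
The matrices $e^{-tM^T}$ generate $SL_2(\RR)$. So $E_A$ is invariant under all $\mathcal L_M$ if and only if $E'$ is invariant under $SL_2(\RR)$. The space $\mathcal P_{m-1}$ is invariant, which proves the ``if'' part of the theorem.

Conversely, let $E'$ be invariant and let $p/|\xi|^2\in E'$. Composing with $\operatorname{diag}(2,\frac12)$, we find a polynomial $p_1$ such that
\[
p(2\xi_1,\tfrac12\xi_2)\,(\xi_1^2+\xi_2^2)=p_1(\xi)\,(4\xi_1^2+\tfrac14\xi_2^2).
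\]
At the complex point $\xi=(\frac12,2i)$ this gives $p(1,i)=0$. As $p$ is real and homogeneous, it is divisible by $|\xi|^2$. Hence $E'\subset\mathcal P_{m-1}$. The representation of $SL_2(\RR)$ on $\mathcal P_{m-1}$ is irreducible and $E'\neq\{0\}$, so $E'=\mathcal P_{m-1}$. \qed

\section*{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{dich}]
(a) If $\langle a(\xi),b\rangle$ vanishes on $\Sigma$, then $a(\xi)=c(\xi)\xi$ for a polynomial $c$, and the corresponding operator annihilates divergence-free fields. So on such fields the components of $A(D)u$ and of $\nabla^{m-1}\omega$ are linear combinations of one another. In particular $\omega_0\in W^{m-1,1}_{loc}$. By (E), the flow $X_t$ consists of $C^{m-1}$ diffeomorphisms. In the plane $\omega(t)=\omega_0\circ X_t^{-1}$, and such a change of variables preserves $W^{m-1,1}_{loc}$.

(b) By Theorem \ref{thm2}, the traceless matrices $M$ with $\mathcal L_ME_A\subset E_A$ form a proper linear subspace. Take a traceless $M_1$ outside it. We may assume that $B$ is centred at $x_0=0$. Let $\chi\in C_c^\infty(B)$ be equal to $1$ near $0$ and put
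\[
V=\frac1d\dv\bigl(\chi\,(M_1x\otimes x-x\otimes M_1x)\bigr).
\]
This field is divergence-free and equals $M_1x$ near $0$. Thus $U_0+\eta V$ satisfies \eqref{cond} for all but at most one $\eta\in\RR$. Choose such an $\eta$ with $\|\eta V\|_A\leq\eps/2$, and apply Theorem \ref{thm1} to $U_0+\eta V$ with $\eps/2$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Let $A(D)=\nabla^m$. Then $E_A$ contains $\xi_1^mb_2$. For $d=2$ this function equals $\varpi\,\xi_1^{m+1}/|\xi|^2$ and does not belong to $\varpi\mathcal P_{m-1}$. So Corollary \ref{dich}(b) applies in every dimension. For $d\geq3$ it also applies to $A(D)=\nabla^{m-1}\curl$.

In both cases take $U_0=0$. We obtain a compactly supported datum with finite norms, whose solution $u$ has the required property on some interval $(0,T_0]$. For $\eta>0$ the field $\eta u(\eta t,x)$ is again a solution, and it has this property on $(0,T_0/\eta]$. A small enough $\eta$ gives the assertion.
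\end{proof}

\begin{Rem}
Mollifications of a divergence-free field in $W^{m,1}$ belong to $H^\infty\cap W^{m,1}$. By Corollary \ref{dich}(b), the data whose solutions leave $W^{m,1}$ at all small positive times are therefore dense among the divergence-free fields of $W^{m,1}$.
\end{Rem}

\begin{Rem}
Unlike the estimates of \cite{KW}, Proposition \ref{infl} comes with no useful rate. In Lemma \ref{riesz} the length $n$ of each Riesz product has to exceed the supremum of a polynomial built at the previous stage, so the degrees grow very fast. We have also not decided whether, near a given large solution, the loss can be arranged at every time of its lifespan. The proof gives it only as long as \eqref{growth} holds.
\end{Rem}

\end{document}
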